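\documentclass[12pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\PS}[1]{$(\mathrm{PS})_{#1}$}
\newcommand{\R}{\mathbb R}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\wto}{\rightharpoonup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{\bf A short proof of the compactness theorem for the critical Kirchhoff equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Hasani and Perera on the compactness threshold for critical Kirchhoff problems with a general nonlocal term. One pointwise upper bound for the nonlinearity replaces both the Br\'ezis--Lieb lemma and the limit equation. We also prove their main existence theorem by a direct comparison of the energy with a function of one variable. Both theorems are obtained under the original hypotheses.
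\end{abstract}

\section{Introduction}

This note concerns the nonlocal Dirichlet problem
\begin{equation} \label{problem}
\left\{\begin{aligned}
- h\bigg(\int_\Omega |\nabla u|^2\, dx\bigg)\, \Delta u & = f(x,u) + |u|^{2^\ast-2}\, u && \text{in } \Omega\\[5pt]
u & = 0 && \text{on } \partial\Omega
\end{aligned}\right.
\end{equation}
on a bounded domain $\Omega \subset \R^N$, with $N \ge 3$ and $2^\ast = 2N/(N-2)$. Throughout, $h : [0,\infty) \to [0,\infty)$ is continuous and nondecreasing, $f$ is a Carath\'eodory function, and there are $c_1, c_2 > 0$ and $p \in (1,2^\ast)$ such that
\begin{equation} \label{growth}
|f(x,s)| \le c_1 |s|^{p-1} + c_2 \quad \text{for a.a.\ } x \in \Omega \text{ and all } s \in \R.
\end{equation}

Because of the critical term, the energy functional $J$ of this problem generally satisfies the Palais--Smale condition only below a certain level. For $h \equiv 1$ this level was found by Br\'ezis and Nirenberg \cite{BN}, and for $h(t) = a + bt$ in dimensions $3$ and $4$ it was computed in Naimen \cite{N3,N4}. When the nonlocal term dominates the critical one, compactness holds at all levels (see Hebey \cite{He}, Faraci et al.\ \cite{FKK}, and Faraci and Farkas \cite{FF}). For general $h$, Hasani and Perera \cite[Theorem 2.3]{HP} expressed the threshold as the infimum of an explicit function of one variable. From this they deduced an existence theorem \cite[Theorem 3.1]{HP}.

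The compactness proofs in \cite{FF,FKK,N3} use the concentration-compactness principle. The proof in \cite{HP}, whose scheme is followed again in \cite{HP2}, is the simplest one we know of. It determines the asymptotic behavior of the critical term along a Palais--Smale sequence $u_j \wto u$. To do so, it extracts an a.e.\ convergent subsequence, passes to the weak limit in $|u_j|^{2^\ast-2}\, u_j$ to get an identity for $u$, subtracts this from the identity for $u_j$, and evaluates the difference by the Br\'ezis--Lieb lemma \cite{BL}.

We show that none of these four steps is needed, because an upper bound suffices. The right-hand side of \eqref{problem} at $u_j$ is bounded by $|u_j - u|^{2^\ast-1}$ times a constant close to $1$, plus a function that does not depend on $j$. That function contributes nothing in the limit when it is integrated against $|u_j - u|$ (see Proposition \ref{prop}). The compactness theorem then follows in a few lines (see Theorem \ref{main}), where we use the hypotheses on the energy in the same way as \cite{HP}. Beyond basic functional analysis, the only tools are the Sobolev inequality and Rellich's theorem.

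For the existence theorem, the mountain pass level is estimated in \cite[Lemma 3.4]{HP} by contradiction. The maximum points of the energy bound along a sequence of rays are shown to be bounded, their limit is identified, and an expansion determines the side from which they approach it. We replace this analysis, together with \cite[Lemma 3.3]{HP}, by one inequality that holds on a whole segment (see Lemma \ref{segment}).

The general statements are given in Sections \ref{sec2} and \ref{sec3}. As an illustration, consider
\begin{equation} \label{model}
h(t) = a + bt^{\gamma-1}, \qquad f(x,s) = \lambda s, \qquad a, b, \lambda > 0.
\end{equation}
Denote by $S$ the best Sobolev constant and by $\lambda_1$ the first Dirichlet eigenvalue of $- \Delta$ in $\Omega$. In this case we recover the following results (see \cite[Theorems 1.1, 1.2$(i)$, 1.6, and 1.7$(i)$]{HP}).

\begin{theorem} \label{model1}
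Let $h$ and $f$ be given by \eqref{model}, and suppose that either
\begin{enumerate}
\item[$(i)$] $1 < \gamma < 2^\ast/2$ and $\lambda \le a \lambda_1$, or
\item[$(ii)$] $\gamma = 2^\ast/2$, $b < S^{-2^\ast\!/2}$, and $\lambda < a \lambda_1$.
\end{enumerate}
Then the Palais--Smale condition holds at every level below
\[
c^\ast = \frac{1}{N}\, at_0 + \left(\frac{1}{2 \gamma} - \frac{1}{2^\ast}\right) bt_0^\gamma,
\]
where $t_0$ is the only positive root of $a + bt^{\gamma-1} = S^{-2^\ast\!/2}\, t^{2^\ast\!/2-1}$.
\end{theorem}

\begin{theorem} \label{model2}
In either case of Theorem \ref{model1}, if $N \ge 4$ and $\lambda < a \lambda_1$, then \eqref{problem} admits a nontrivial solution.
\end{theorem}

\section{Compactness threshold} \label{sec2}

We work in $H^1_0(\Omega)$ with the norm $\norm{u} = \left(\int_\Omega |\nabla u|^2\, dx\right)^{1/2}$. Put
\[
H(t) = \int_0^t h(\tau)\, d\tau, \qquad F(x,s) = \int_0^s f(x,\tau)\, d\tau, \qquad g(x,s) = f(x,s) + |s|^{2^\ast-2}\, s.
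\]
The energy
\[
J(u) = \frac{1}{2}\, H(\norm{u}^2) - \int_\Omega F(x,u)\, dx - \frac{1}{2^\ast} \int_\Omega |u|^{2^\ast} dx
\]
is of class $C^1$, with
\[
J'(u)\, v = h(\norm{u}^2) \int_\Omega \nabla u \cdot \nabla v\, dx - \int_\Omega g(x,u)\, v\, dx.
\]
By a solution of \eqref{problem} we mean a critical point of $J$.

\begin{definition}
We call $(u_j) \subset H^1_0(\Omega)$ a \PS{c} sequence if $J(u_j) \to c$ and $J'(u_j) \to 0$. The \PS{c} condition holds if each such sequence has a subsequence that converges in norm.
\end{definition}

Recall that $S$ is the largest constant for which
\begin{equation} \label{sobolev}
\int_\Omega |u|^{2^\ast} dx \le S^{-2^\ast\!/2} \norm{u}^{2^\ast} \quad \forall u \in H^1_0(\Omega).
\end{equation}
We will also use the following fact, obtained by expanding the inner products: if $u_j \wto u$ and $\norm{u_j - u}^2 \to t$, then
\begin{equation} \label{hilbert}
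\norm{u_j}^2 \to \norm{u}^2 + t, \qquad \int_\Omega \nabla u_j \cdot \nabla (u_j - u)\, dx \to t.
\end{equation}
The next estimate is all that we need about the critical term. The sequence in it need not be a Palais--Smale sequence.

\begin{proposition} \label{prop}
If $u_j \wto u$ in $H^1_0(\Omega)$ and $\norm{u_j - u}^2 \to t$, then
\[
\liminf_{j \to \infty}\, J'(u_j)\, (u_j - u) \ge th(t) - S^{-2^\ast\!/2}\, t^{2^\ast\!/2}.
\]
\end{proposition}

\begin{proof}
Put $v_j = u_j - u$ and fix $\theta > 1$. By \eqref{growth}, $|g(x,s)| \le \theta\, |s|^{2^\ast-1} + C_\theta$. At each point of $\Omega$, either $|u_j| \le \theta\, |v_j|$ or, by the triangle inequality, $|u_j| \le \theta\, |u|/(\theta - 1)$. Hence
\begin{equation} \label{pointwise}
|g(x,u_j)| \le \theta^{2^\ast} |v_j|^{2^\ast-1} + w, \qquad w := C_\theta' \left(1 + |u|^{2^\ast-1}\right) \in L^{2^\ast/(2^\ast-1)}(\Omega).
\end{equation}
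The sequence $(|v_j|)$ is bounded in $L^{2^\ast}(\Omega)$ and tends to $0$ in $L^1(\Omega)$ by Rellich's theorem, so it tends to $0$ weakly in $L^{2^\ast}(\Omega)$. Thus $\int_\Omega w\, |v_j|\, dx \to 0$, and \eqref{sobolev}--\eqref{pointwise} give
\[
J'(u_j)\, v_j \ge t\, h(\norm{u}^2 + t) - \theta^{2^\ast} S^{-2^\ast\!/2}\, t^{2^\ast\!/2} + o(1).
\]
Since $h$ is nondecreasing and $\theta > 1$ is arbitrary, the claim follows.
\end{proof}

Following \cite{HP}, we write
\[
I = \set{t > 0 : h(t) \le S^{-2^\ast\!/2}\, t^{2^\ast\!/2-1}}, \qquad K(t) = \frac{1}{2}\, H(t) - \frac{1}{2^\ast}\, th(t),
\]
and, for $1 \le \gamma < 2^\ast/2$,
\[
\lambda_1(\gamma) = \inf_{u \in H^1_0(\Omega) \setminus \set{0}}\, \frac{\norm{u}^{2\gamma}}{\int_\Omega |u|^{2\gamma}\, dx} > 0.
\]
The hypotheses of \cite{HP} are as follows.
\begin{enumerate}
\item[$(A_1)$] There are exponents $1 \le \gamma_1 < \cdots < \gamma_n < 2^\ast/2$ and numbers $\alpha_i > 0$ and $\mu_i \le \lambda_1(\gamma_i)$, with $\mu_i < \lambda_1(\gamma_i)$ for at least one $i$, such that
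\[
K(t) \ge \sum_{i=1}^n \alpha_i\, t^{\gamma_i}, \qquad F(x,s) - \frac{1}{2^\ast}\, sf(x,s) \le \sum_{i=1}^n \mu_i\, \alpha_i\, |s|^{2\gamma_i}
\]
for all $t \ge 0$, a.a.\ $x \in \Omega$, and all $s \in \R$.
\item[$(A_2)$] $K(t_1 + t_2) \ge K(t_1) + K(t_2)$ for all $t_1, t_2 \ge 0$.
\item[$(A_3)$] The quotient $\varphi(t) = h(t)/t^{2^\ast\!/2-1}$ decreases strictly on $(0,\infty)$, and
\[
\lim_{t \to \infty} \varphi(t) < S^{-2^\ast\!/2} < \lim_{t \to 0} \varphi(t) \le + \infty.
\]
\end{enumerate}
In $(A_1)$ we may replace each $\mu_i$ by $\max \set{\mu_i,0}$, so we take $\mu_i \ge 0$. We can now prove the main theorem of \cite{HP}.

\begin{theorem} \label{main}
Suppose that \eqref{growth}, $(A_1)$, and $(A_2)$ hold and that $I$ is nonempty. Then the \PS{c} condition holds whenever
\[
c < c^\ast := \inf_{t \in I}\, K(t).
\]
If $(A_3)$ also holds, then there is exactly one $t_0 > 0$ with $h(t_0) = S^{-2^\ast\!/2}\, t_0^{2^\ast\!/2-1}$, and $c^\ast = K(t_0) > 0$.
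\end{theorem}

\begin{proof}
The functional $P(u) = \int_\Omega \left[F(x,u) - uf(x,u)/2^\ast\right] dx$ is continuous on $L^p(\Omega)$ by \eqref{growth}, and so it is sequentially weakly continuous on $H^1_0(\Omega)$. By $(A_1)$,
\begin{equation} \label{coercive}
K(\norm{u}^2) - P(u) \ge \sum_{i=1}^n \alpha_i \left(1 - \frac{\mu_i}{\lambda_1(\gamma_i)}\right) \norm{u}^{2\gamma_i} \ge 0 \quad \forall u \in H^1_0(\Omega).
\end{equation}
Let $(u_j)$ be a \PS{c} sequence with $c < c^\ast$. Then
\begin{equation} \label{energy}
K(\norm{u_j}^2) - P(u_j) = J(u_j) - \frac{1}{2^\ast}\, J'(u_j)\, u_j = c + o(1 + \norm{u_j}).
\end{equation}
Some coefficient in \eqref{coercive} is positive and $2\gamma_i \ge 2$, so $(u_j)$ is bounded. Along a subsequence, $u_j \wto u$ and $\norm{u_j - u}^2 \to t$. By \eqref{energy}, \eqref{hilbert}, $(A_2)$, and \eqref{coercive},
\[
c^\ast > c = K(\norm{u}^2 + t) - P(u) \ge K(t),
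\]
so $t \notin I$. But $J'(u_j)\, (u_j - u) \to 0$, so $th(t) \le S^{-2^\ast\!/2}\, t^{2^\ast\!/2}$ by Proposition \ref{prop}. Hence $t = 0$, that is, $u_j \to u$.

Under $(A_3)$, the continuous function $\varphi$ takes the value $S^{-2^\ast\!/2}$ at exactly one point $t_0$, and $I = [t_0,\infty)$. Being nonnegative and superadditive, $K$ is nondecreasing. Therefore $c^\ast = K(t_0) \ge \alpha_1 t_0^{\gamma_1} > 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{model1}]
Here $K(t) = at/N + \beta t^\gamma$ with $\beta = \left(\frac{1}{2\gamma} - \frac{1}{2^\ast}\right) b \ge 0$, which gives $(A_2)$. The function $\varphi$ decreases strictly from $+ \infty$ to $0$ in case $(i)$ and to $b$ in case $(ii)$. This gives $(A_3)$ and $I \ne \emptyset$. For $(A_1)$, take $(\gamma_1,\alpha_1,\mu_1) = (1,a/N,\lambda/a)$, and in case $(i)$ also $(\gamma_2,\alpha_2,\mu_2) = (\gamma,\beta,0)$. Now apply Theorem \ref{main}.
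\end{proof}

\begin{remark}
Testing with $u_j - u$ is standard. In \cite{FF,FKK} it is the final step, after concentration has been excluded, and Autuori et al.\ \cite{AFP} combine it with the Br\'ezis--Lieb lemma. The bound \eqref{pointwise} is a one-sided relative of the elementary inequality from which Br\'ezis and Lieb \cite{BL} start. We need neither their convergence argument nor any splitting identity, since only the size of $g$ matters. For instance, the proof of Proposition \ref{prop} applies without change to $g(x,s) = |s|^{2^\ast-1} \sin s$.
\end{remark}

\begin{remark}
When $I$ is empty, Proposition \ref{prop} shows at once that every bounded Palais--Smale sequence has a convergent subsequence. This is the compactness statement used in \cite[Theorem 2.4]{HP}.
\end{remark}

\begin{remark}
Although we do not use this, $(A_3)$ follows from the other hypotheses of Theorem \ref{main}. Put $m = 2^\ast/2$. The definition of $K$ gives $\varphi = m\, (H - 2K)/t^m$ and $(H/t^m)' = - 2mK/t^{m+1}$, and $K$ is strictly increasing by $(A_1)$ and $(A_2)$. So for $0 < s < t$,
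\[
\frac{\varphi(s) - \varphi(t)}{2m} = \int_s^t \frac{mK(\tau)}{\tau^{m+1}}\, d\tau + \frac{K(t)}{t^m} - \frac{K(s)}{s^m} \ge \frac{K(t) - K(s)}{t^m} > 0.
\]
Thus $\varphi$ decreases strictly, and its limit at infinity is less than $S^{-m}$ because $I \ne \emptyset$. Finally, $th(t) \ge H(t) \ge 2K(t) \ge 2 \alpha_1 t^{\gamma_1}$ and $\gamma_1 < m$, so $\varphi(t) \to + \infty$ as $t \to 0$.
\end{remark}

\section{Existence results} \label{sec3}

We turn to \cite[Theorem 3.1]{HP}.

\begin{theorem} \label{existence}
Suppose that \eqref{growth} and $(A_1)$--$(A_3)$ hold. Suppose also that there are numbers $\delta, b_0, \nu > 0$, $\gamma_0 \in [1,2^\ast/2)$, $\mu_0 < \lambda_1(\gamma_0)$, $q \in [2 \gamma_0,2 \gamma_n]$, and a ball $B_r(x_0) \subset \Omega$ such that
\begin{align}
H(t) & \ge b_0 t^{\gamma_0} && \text{for } 0 \le t \le \delta, \label{H0}\\
F(x,s) & \le \frac{1}{2}\, \mu_0 b_0\, |s|^{2\gamma_0} && \text{for a.a.\ } x \in \Omega \text{ and } |s| \le \delta, \label{F0}\\
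F(x,s) & \ge \frac{\nu}{q}\, s^q && \text{for a.a.\ } x \in B_r(x_0) \text{ and } s \ge 0. \label{Fq}
\end{align}
If $N \ge 4$, or if $N = 3$ and $q > 4$, then \eqref{problem} admits a nontrivial solution.
\end{theorem}

Note that $2 \le q < 2^\ast$. In particular, the condition $q \ge N/(N-2)$ stated in \cite{HP} for $N \ge 4$ holds automatically. We compare $J$ with the function
\[
\Phi(t) = \frac{1}{2}\, H(t) - \frac{1}{2^\ast}\, S^{-2^\ast\!/2}\, t^{2^\ast\!/2}, \quad t \ge 0.
\]
For $h(t) = a + bt$, this function is used in \cite{FKK} to study weak lower semicontinuity. The test functions below, and the estimates for them, are those of Br\'ezis and Nirenberg \cite{BN}.

\begin{lemma} \label{segment}
Under the hypotheses of Theorem \ref{existence}, for each $T > 0$ there is a $v \in H^1_0(\Omega)$ with $\norm{v} = 1$ such that
\[
J(\sqrt{t}\, v) < \Phi(t) \quad \text{for } 0 < t \le T.
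\]
\end{lemma}

\begin{proof}
We may take $x_0 = 0$. By Aubin \cite{Au} and Talenti \cite{Ta}, the function $U(y) = (1 + |y|^2)^{-(N-2)/2}$ gives equality in \eqref{sobolev} with $\R^N$ in place of $\Omega$, the constant $S$ being the same. Fix $\psi \in C^\infty_0(B_r(0))$ with $0 \le \psi \le 1$ and $\psi = 1$ on $B_{r/2}(0)$, and put
\[
U_\eps(x) = \eps^{-(N-2)/2}\, U(x/\eps), \qquad v_\eps = \frac{\psi\, U_\eps}{\norm{\psi\, U_\eps}}.
\]
The integrals of $|\nabla U_\eps|^2$ and $U_\eps^{2^\ast}$ over $\R^N$ do not depend on $\eps$. Since $U_\eps + |x|\, |\nabla U_\eps| \le C \eps^{(N-2)/2}\, |x|^{2-N}$, the cut-off changes each of them by $O(\eps^{N-2})$ as $\eps \to 0$. So
\[
0 \le d_\eps := S^{-2^\ast\!/2} - \int_\Omega v_\eps^{2^\ast} dx = O(\eps^{N-2}).
\]
On the other hand, for some $\kappa > 0$, the substitution $x = \eps y$ gives
\[
\eps^{2-N} \int_\Omega v_\eps^q\, dx \ge \kappa\, \eps^{2-(N-2)q/2} \int_{|y| < r/(2\eps)} U^q\, dy \to + \infty \quad \text{as } \eps \to 0.
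\]
Indeed, the exponent $2 - (N-2)\, q/2$ is negative unless $N = 4$ and $q = 2$, in which case it is zero and $\int_{\R^4} U^2\, dy = + \infty$. We can therefore fix $\eps$ with $d_\eps\, T^{(2^\ast-q)/2} < \nu \int_\Omega v_\eps^q\, dx$. Since $q < 2^\ast$, it follows from \eqref{Fq} that for $0 < t \le T$,
\[
J(\sqrt{t}\, v_\eps) - \Phi(t) \le \frac{d_\eps}{2^\ast}\, t^{2^\ast\!/2} - \frac{\nu}{q}\, t^{q/2} \int_\Omega v_\eps^q\, dx < 0.
\]
So $v = v_\eps$ has the required property.
\end{proof}

We use the mountain pass theorem of Ambrosetti and Rabinowitz \cite{AR} in the following form. Let $J$ be a $C^1$-functional on a Banach space with $J(0) = 0$. Suppose that $\inf_{\norm{u} = \rho} J(u) > 0$ and that $J(e) \le 0$ for some $e$ with $\norm{e} > \rho$. Let $c$ be the infimum, over all paths from $0$ to $e$, of the maximum of $J$ on the path. Then $c > 0$, and $c$ is a critical value if the \PS{c} condition holds.

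\begin{proof}[Proof of Theorem \ref{existence}]
By $(A_3)$, the derivative
\[
\Phi'(t) = \frac{1}{2}\, t^{2^\ast\!/2-1} \left(\varphi(t) - S^{-2^\ast\!/2}\right)
\]
is positive on $(0,t_0)$, negative on $(t_0,\infty)$, and tends to $- \infty$ as $t \to \infty$. Hence
\[
\max_{t \ge 0}\, \Phi(t) = \Phi(t_0) = K(t_0) = c^\ast,
\]
and $\Phi(T) < 0$ for some $T > 0$. Take $v$ from Lemma \ref{segment} and put $e = \sqrt{T}\, v$. Then $J(e) < 0$. Since also $J(0) = 0 < c^\ast$, we have $J < c^\ast$ on the whole compact segment from $0$ to $e$.

We may assume that $\mu_0 \ge 0$. By \eqref{growth} and \eqref{F0}, $F(x,s) \le \frac{1}{2}\, \mu_0 b_0\, |s|^{2\gamma_0} + C\, |s|^{2^\ast}$ for a.a.\ $x$ and all $s$. So \eqref{H0} gives
\[
J(u) \ge \frac{b_0}{2} \left(1 - \frac{\mu_0}{\lambda_1(\gamma_0)}\right) \norm{u}^{2\gamma_0} - C' \norm{u}^{2^\ast} \quad \text{for } \norm{u}^2 \le \delta.
\]
As $2 \gamma_0 < 2^\ast$, we get $\inf_{\norm{u} = \rho} J(u) > 0$ for some $\rho \in (0,\norm{e})$. The mountain pass level $c$ thus lies in $(0,c^\ast)$, and it is a critical value by Theorem \ref{main}. A critical point at this level is nonzero because $c > 0$.
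\end{proof}

\begin{proof}[Proof of Theorem \ref{model2}]
Conditions $(A_1)$--$(A_3)$ were checked in the proof of Theorem \ref{model1}. Apply Theorem \ref{existence} with $\gamma_0 = 1$, $b_0 = a$, $\mu_0 = \lambda/a$, $q = 2$, and $\nu = \lambda$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR}
A.~Ambrosetti and P.~H. Rabinowitz.
Dual variational methods in critical point theory and applications.
{\em J. Funct. Anal.}, 14:349--381, 1973.

\bibitem{Au}
T.~Aubin.
Probl\`emes isop\'erim\'etriques et espaces de Sobolev.
{\em J. Differential Geom.}, 11:573--598, 1976.

\bibitem{AFP}
G.~Autuori, A.~Fiscella, and P.~Pucci.
Stationary Kirchhoff problems involving a fractional elliptic operator and a critical nonlinearity.
{\em Nonlinear Anal.}, 125:699--714, 2015.

\bibitem{BL}
H.~Br\'ezis and E.~Lieb.
A relation between pointwise convergence of functions and convergence of functionals.
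{\em Proc. Amer. Math. Soc.}, 88:486--490, 1983.

\bibitem{BN}
H.~Br\'ezis and L.~Nirenberg.
Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents.
{\em Comm. Pure Appl. Math.}, 36:437--477, 1983.

\bibitem{FF}
F.~Faraci and C.~Farkas.
On a critical Kirchhoff-type problem.
arXiv:1907.05581, 2019.

\bibitem{FKK}
F.~Faraci, C.~Farkas, and A.~Krist\'aly.
Energy properties of critical Kirchhoff problems with applications.
arXiv:1810.07537, 2018.

\bibitem{HP}
E.~Hasani and K.~Perera.
On the compactness threshold in the critical Kirchhoff equation.
arXiv:2012.05317, 2020.

\bibitem{HP2}
E.~Hasani and K.~Perera.
On the critical $p$-Kirchhoff equation.
{\em Topol. Methods Nonlinear Anal.}, 61:383--391, 2023.

\bibitem{He}
E.~Hebey.
Compactness and the Palais--Smale property for critical Kirchhoff equations in closed manifolds.
{\em Pacific J. Math.}, 280:41--50, 2016.

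\bibitem{N3}
D.~Naimen.
Positive solutions of Kirchhoff type elliptic equations involving a critical Sobolev exponent.
{\em NoDEA Nonlinear Differential Equations Appl.}, 21:885--914, 2014.

\bibitem{N4}
D.~Naimen.
The critical problem of Kirchhoff type elliptic equations in dimension four.
{\em J. Differential Equations}, 257:1168--1193, 2014.

\bibitem{Ta}
G.~Talenti.
Best constant in Sobolev inequality.
{\em Ann. Mat. Pura Appl. (4)}, 110:353--372, 1976.

\end{thebibliography}

\end{document}
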